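# A short proof of the Tada–Koma bounds on Cooper pair correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tada and Koma proved that, for lattice electrons coupled to a U(1) gauge field in an α-gauge, the Cooper pair correlation decays exponentially in dimension three and as a power in dimension four. They treated a classical compact gauge field and a quantum noncompact one. We give short, self-contained proofs of both theorems. In the compact model no estimate is needed, because a residual symmetry makes the correlation exactly zero. In the quantum model the bound follows from a resolvent identity in one complex variable and a test function made of bumps. Both proofs work in a finite box.

## 1. Models and results

### The models

We use the models of [TK]. Let $\Lambda=\{-L,\dots,L\}^D$, $L\ge1$, with open boundary conditions. A gauge field assigns $A_{xy}=-A_{yx}$ to each nearest-neighbour bond $x\sim y$ of $\Lambda$, and $B_p$ is its circulation around the plaquette $p$. For real functions on $\Lambda$, write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $\ell^2$ inner product and norm. Put

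$$
(d\varphi)_{xy}=\varphi_x-\varphi_y,\qquad (d^*A)_x=\sum_{y\sim x}A_{yx},\qquad (\Delta\varphi)_x=(d^*d\varphi)_x=\sum_{y\sim x}(\varphi_y-\varphi_x),
$$

where the sums run over neighbours in $\Lambda$. The matrix $\Delta$ is symmetric and its kernel consists of the constants. Its range therefore consists of all functions with sum zero.

The electron Hamiltonian acts on the finite-dimensional Fock space $\mathcal F$ by

$$
h(A)=\sum_{x\sim y}\sum_{\sigma,\tau}t_{xy}^{\sigma\tau}e^{iA_{xy}}c^\dagger_{x\sigma}c_{y\tau}+W .
$$

The hopping matrix is Hermitian. The term $W$ is any real polynomial in the occupation numbers $n_{x\sigma}$, and includes the chemical potential. Fix $\alpha,\beta,\lambda,g_{\rm e},g_{\rm m}>0$.

**Compact model.** Here $A_{xy}\in\mathbb R/2\pi\mathbb Z$, and

$$
H(A)=h(A)-\lambda\sum_p\cos B_p-\frac1\alpha\sum_x\cos(d^*A)_x,
\qquad
\langle X\rangle_\Lambda=\frac{\int dA\,\operatorname{Tr}Xe^{-\beta H(A)}}{\int dA\,\operatorname{Tr}e^{-\beta H(A)}} .
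$$

**Quantum model.** Here $A_{xy}\in\mathbb R$. On $L^2(\mathbb R^{\rm bonds};\mathcal F)$,

$$
H=h(A)-\frac1{2g_{\rm e}}\sum_{\rm bonds}\frac{\partial^2}{\partial A_{xy}^2}+\frac1{2g_{\rm m}}\sum_pB_p^2+\frac1\alpha\|d^*A\|^2,
\qquad
\langle X\rangle_\Lambda=\frac{\operatorname{Tr}Xe^{-\beta H}}{\operatorname{Tr}e^{-\beta H}} .
$$

Fix $a\in\mathbb Z^D$. For sites $u$, $u'$, $v=u+a$, $v'=u'+a$ of $\Lambda$, set

$$
O=c^\dagger_{u\uparrow}c^\dagger_{v\downarrow}c_{v'\downarrow}c_{u'\uparrow},\qquad
\rho=\delta_u+\delta_v-\delta_{u'}-\delta_{v'},\qquad R=|u-u'| .
$$

Since $\|O\|\le1$, there is nothing to prove when $u=u'$. **We assume $u\ne u'$ throughout.** Then $\rho\neq0$, because $\sum_x x\rho_x=2(u-u')$.

All we use about the electrons is gauge covariance. The unitary $\Gamma_\varphi=\exp(i\sum_{x,\sigma}\varphi_xn_{x\sigma})$ satisfies $\Gamma_\varphi c^\dagger_{x\sigma}\Gamma_\varphi^*=e^{i\varphi_x}c^\dagger_{x\sigma}$, so

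$$
\Gamma_\varphi h(A)\Gamma_\varphi^*=h(A+d\varphi),\qquad \Gamma_\varphi O\Gamma_\varphi^*=e^{i(\rho,\varphi)}O. \tag{1}
$$

The substitution $A\mapsto A+d\varphi$ does not change any $B_p$.

### Previous results

Let $\gamma_4(R)=\log R$, and let $\gamma_D(R)=R^{4-D}$ for $D<4$. For $D=3,4$ and uniformly bounded finite-range couplings, Tada and Koma [TK] proved that in the infinite-volume limit

$$
|\langle O\rangle|\le \text{Const.}\times
\begin{cases}
\exp[-\mathcal C_D\,f(\beta/\alpha)\,\gamma_D(R)]&\text{(compact model)},\\[2pt]
\exp[-\tilde{\mathcal C}_D\,(\alpha/\beta)\,\gamma_D(R)]&\text{(quantum model)}.
\end{cases}\tag{2}
$$

Here $f(s)=16\sup_{q>0}\{\kappa q-s(\cosh qJ-1)/(c_0J)^2\}$, and $\mathcal C_D,\tilde{\mathcal C}_D,\kappa,c_0,J$ are positive constants. They also remark that the decay is exponential for $D=2$. Earlier results for Higgs models are due to Kennedy and King [KK] and to Borgs and Nill [BN].

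The proof in [TK] is the only proof of (2) known to me. It uses the complex rotations of McBryan and Spencer [MS] and of Koma and Tasaki [KT]. Its test function is a Fourier sum with two cutoffs, whose boundary terms need a separate estimate. For the quantum model it also uses a mass regulator, a Trotter path integral, contour shifts in all the path variables, and an iterated Schwarz inequality.

The method of [KT] was streamlined for bounded Hamiltonians in [FU, BFU], using Hölder's inequality for traces. Applied to [TK], this replaces the iterated Schwarz inequality but leaves the other steps in place.

### What is new

**Theorem A (compact model).** *If $D\ge3$, then $\langle O\rangle_\Lambda=0$.*

**Theorem B (quantum model).** *Let $2\le D\le4$. There is $c>0$, depending only on $D$ and $a$, such that*

$$
|\langle O\rangle_\Lambda|\le\exp\Big[-c\,\frac\alpha\beta\,\gamma_D(R)\Big]
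$$

*whenever $\Lambda$ contains all lattice sites within distance $R$ of $u$.*

Both statements pass to every infinite-volume limit point. Theorem A gives the first line of (2) for every choice of the constants. Theorem B gives the second line with prefactor $1$. Neither needs bounds on the couplings or on the range of $W$.

The main contribution is the proofs. Theorem A needs only linear algebra and a count of bonds. Theorem B keeps the idea of an imaginary gauge transformation, but applies it to a resolvent, in the manner of Combes and Thomas [CT]. Neither proof uses a Trotter formula, a path integral, a regulator, Fourier analysis or a boundary estimate. No result of the cited papers is assumed.

## 2. The compact model: proof of Theorem A

The idea that residual gauge transformations (Gribov copies) destroy order in compact models is due to Borgs and Nill [BN]. Open boundary conditions are imposed in [TK] in order to avoid such transformations. They survive nevertheless, because the gauge-fixing term is periodic.

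Suppose that $\langle O\rangle_\Lambda\ne0$. Let $\theta$ be a real function with $\Delta\theta\in(2\pi\mathbb Z)^\Lambda$. The shift $A\mapsto A+d\theta$ preserves the measure $dA$ and every $\cos(d^*A)_x$. By (1), $H(A+d\theta)=\Gamma_\theta H(A)\Gamma_\theta^*$, and hence $\langle O\rangle_\Lambda=e^{-i(\rho,\theta)}\langle O\rangle_\Lambda$. Thus

$$
\Delta\theta\in(2\pi\mathbb Z)^\Lambda\quad\Longrightarrow\quad(\rho,\theta)\in2\pi\mathbb Z. \tag{3}
$$

Since $\rho$ has sum zero, we can write $\rho=-\Delta w$. Add a constant to $w$ so that its maximum is $0$, attained at a site $x_0$. Given $x\in\Lambda$, solve $-\Delta\theta=2\pi(\delta_x-\delta_{x_0})$. Then $(\rho,\theta)=(w,-\Delta\theta)=2\pi w_x$. By (3), **$w$ is integer-valued.**

Let $M=\{x:w_x=0\}$. This set is nonempty, and $M\ne\Lambda$ because $\rho\ne0$. Let $\partial M$ be the set of bonds joining $M$ to $\Lambda\setminus M$. Since $w\le-1$ outside $M$,

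$$
|\partial M|\le\sum_{x\in M}\sum_{y\sim x}(w_x-w_y)=\sum_{x\in M}\rho_x\le2. \tag{4}
$$

Now take any bond in $\partial M$. It lies in at least $D-1\ge2$ plaquettes of $\Lambda$, and no two of these share another bond. A closed path that leaves $M$ must re-enter it, so each of these plaquettes contains a second bond of $\partial M$. Hence $|\partial M|\ge3$, contradicting (4). ∎

*Remark.* The proof also covers $D=2$ when $u,v$ are interior sites. By (4), some $x\in M$ has $\rho_x>0$. Then $x\in\{u,v\}$, and some bond at $x$ belongs to $\partial M$. That bond lies in two plaquettes, which gives the same contradiction.

## 3. The quantum model: proof of Theorem B

### 3.1 A trace inequality

We need a special case of Hölder's inequality, which goes back to Ky Fan [F]. It can be proved by counting ranks. The decomposition used here is a known device for proving von Neumann's trace inequality. Write $\|\cdot\|_1$ for the trace norm.

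**Lemma 1.** *Let $S\ge0$ be compact with $\operatorname{Tr}S^m<\infty$, and let $C_1,\dots,C_m$ be bounded. Then*

$$
\|C_1S\,C_2S\cdots C_mS\|_1\le\|C_1\|\cdots\|C_m\|\operatorname{Tr}S^m .
$$

*Proof.* By scaling, assume that all $\|C_j\|=1$. Let $s_1\ge s_2\ge\cdots$ be the eigenvalues of $S$, and let $P_k$ project onto the first $k$ eigenvectors. Then $S=\sum_kr_kP_k$, where $r_k=s_k-s_{k+1}\ge0$. The product $C_1P_{k_1}\cdots C_mP_{k_m}$ has norm at most $1$ and rank at most $\min_jk_j$. Therefore

$$
\|C_1P_{k_1}\cdots C_mP_{k_m}\|_1\le\min_jk_j=\operatorname{Tr}P_{k_1}\cdots P_{k_m}.
$$

Multiply by $r_{k_1}\cdots r_{k_m}$ and sum over $k_1,\dots,k_m$. ∎

### 3.2 A Gaussian bound

The quadratic potential in $H$ is positive definite. Indeed, if all $B_p$ vanish in a box, then $A=d\theta$ for some $\theta$. If also $d^*A=0$, then $\theta$ is constant and $A=0$.

So $H$ is a harmonic oscillator Hamiltonian plus the bounded operator $h(A)$. It is self-adjoint on the oscillator domain, which is invariant under translations of $A$. After adding a constant to $H$, we have

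$$
H\ge0,\qquad \sum_{\rm bonds}A_{xy}^2\le \text{const}\cdot(1+H),\qquad \operatorname{Tr}(1+H)^{-n}<\infty\ \text{ for large }n. \tag{5}
$$

The last fact follows from the oscillator spectrum and the min–max principle. No uniformity in $\Lambda$ is needed in (5).

**Lemma 2.** *For every nonconstant $\varphi:\Lambda\to\mathbb R$,*

$$
|\langle O\rangle_\Lambda|\le\exp\Big[-\frac{\alpha}{4\beta}\,\frac{(\rho,\varphi)^2}{\|\Delta\varphi\|^2}\Big].
$$

*Proof.* For real $t$, define the unitary $(U_t\psi)(A)=\Gamma_{t\varphi}\psi(A-t\,d\varphi)$. By (1), it leaves every term of $H$ invariant except the gauge-fixing term. Thus

$$
U_tOU_t^*=e^{itq}O,\qquad U_tHU_t^*=H+tV+t^2b, \tag{6}
$$

where

$$
q=(\rho,\varphi),\qquad V=-\frac2\alpha(d^*A,\Delta\varphi),\qquad b=\frac1\alpha\|\Delta\varphi\|^2 .
$$

Take an integer $n>\beta b$ that is large enough for (5), and set

$$
\varepsilon=\beta/n,\qquad S=(1+\varepsilon H)^{-1/2},\qquad K(z)=1+\varepsilon z\,SVS+\varepsilon z^2b\,S^2\quad(z\in\mathbb C).
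$$

We have $0\le S\le1$ and $\operatorname{Tr}S^{2n}<\infty$. Since $V$ is real and linear in $A$, (5) shows that $SVS$ is bounded and self-adjoint.

*Real $z$.* For real $t$ near $0$, the operator $K(t)$ is invertible. By (6), $S(1+\varepsilon U_tHU_t^*)=K(t)S^{-1}$ on the domain of $H$. Hence

$$
U_tS^2U_t^*=(1+\varepsilon U_tHU_t^*)^{-1}=SK(t)^{-1}S. \tag{7}
$$

*Imaginary $z$.* For $0\le s\le1$, the self-adjoint part of $K(is)$ is $1-\varepsilon s^2bS^2\ge1-\varepsilon b>0$. So both $K(is)$ and its adjoint are bounded below by $1-\varepsilon b$. Hence $K(is)$ is invertible, and

$$
\|K(is)^{-1}\|\le(1-\varepsilon b)^{-1}. \tag{8}
$$

It follows that $K(z)^{-1}$ is analytic on a connected open neighbourhood of the segment $[0,i]$. So is the scalar function

$$
F(z)=e^{izq}\operatorname{Tr}\big[O\,(SK(z)^{-1}S)^n\big],
$$

because by Lemma 1 the trace is a bounded multilinear function of the $n$ factors $K(z)^{-1}$. For real $t$ near $0$, (6) and (7) give $F(t)=\operatorname{Tr}[U_tOS^{2n}U_t^*]=F(0)$. By the identity theorem, $F(0)=F(i)$. Lemma 1 with $m=2n$ and (8) now give

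$$
\big|\operatorname{Tr}O(1+\beta H/n)^{-n}\big|=|F(i)|\le e^{-q}\,(1-\beta b/n)^{-n}\operatorname{Tr}(1+\beta H/n)^{-n}.
$$

For $E\ge0$, the sequence $(1+\beta E/n)^{-n}$ decreases to $e^{-\beta E}$. Evaluate both traces in an eigenbasis of $H$ and let $n\to\infty$. Dominated convergence yields

$$
|\langle O\rangle_\Lambda|\le e^{-q+\beta b}.
$$

Finally, replace $\varphi$ by $\frac{q}{2\beta b}\varphi$. The exponent becomes $-q^2/(4\beta b)$, as claimed. ∎

### 3.3 The test function

By Lemma 2, it remains to find $\varphi$ with

$$
\frac{(\rho,\varphi)^2}{\|\Delta\varphi\|^2}\ge4c\,\gamma_D(R). \tag{9}
$$

Fix a smooth function $\chi:\mathbb R^D\to\mathbb R$ that equals $1$ on $|x|\le1$ and $0$ on $|x|\ge2$. Let $\ell$ range over those numbers $1,4,16,\dots$ that satisfy $|a|\le\ell\le R/3$. Put

$$
\chi_\ell(x)=\chi\Big(\frac{x-u}{\ell}\Big),\qquad \varphi=\sum_\ell\ell^{4-D}\chi_\ell,\qquad G=\sum_\ell\ell^{4-D}.
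$$

Each $\chi_\ell$ equals $1$ at $u$ and $v$. It vanishes at $u'$ and $v'$, whose distance from $u$ is at least $R-|a|\ge2\ell$. Hence $(\rho,\varphi)=2G$.

Since $2\ell+1\le R$, every site where $\chi_\ell\ne0$ lies in $\Lambda$ together with all its neighbours. So the boundary plays no role, and Taylor's formula gives $|\Delta\chi_\ell|\le C_1\ell^{-2}$. Moreover, $\Delta\chi_\ell$ vanishes outside the shell $\ell-1<|x-u|<2\ell+1$, which contains at most $C_2\ell^D$ sites. These shells are disjoint, because $2\ell+1\le4\ell-1$. Therefore

$$
\|\Delta\varphi\|^2\le C\sum_\ell\ell^{2(4-D)}\,\ell^{-4}\,\ell^{D}=CG,
$$

where $C=C_1^2C_2$ depends only on $D$.

For $R$ at least some $R_0(a)$, the set of scales is nonempty, so the ratio in (9) is at least $4G/C$. Enlarging $R_0(a)$ if necessary, we bound $G$ as follows.

- If $D<4$, the largest scale exceeds $R/12$, so $G\ge(R/12)^{4-D}$.
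- If $D=4$, then $G$ is the number of scales. This differs from $\log_4R$ by an amount bounded in terms of $a$, so $G\ge\frac12\log R$.

This proves (9) for $R\ge R_0(a)$, with $c$ depending only on $D$.

For $1\le R<R_0(a)$, take instead $\varphi=\delta_x$ at a site with $\rho_x\neq0$. The ratio is then at least $1/(4D^2+2D)$, so (9) holds after decreasing $c$. Theorem B follows. ∎
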